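\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Exact stability for the fractional Gaussian perimeter]{The exact form of the quantitative isoperimetric inequality for the fractional Gaussian perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional perimeters, Gaussian noise stability, stability inequalities, Wiener space}
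\subjclass[2020]{49Q20, 35R11, 60E15}

\begin{document}

\begin{abstract}
We minimize the fractional Gaussian perimeter among sets with given volume whose barycenter is slightly shorter than that of a halfspace. For every order and every volume, in every dimension and in the Wiener space, the minimizer is unique up to rotations and is bounded by exactly three parallel hyperplanes. This determines the optimal stability inequality near halfspaces and its equality cases. If $\beta$ is the loss of barycenter, the least deficit is asymptotic to an explicit multiple of $\beta\,|\log\beta|^{-(1-s)/2}$. We solve the same problem for Borell's noise stability inequality at every positive correlation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Halfspaces have least Gaussian perimeter at given Gaussian volume \cite{Bor75,ST}, and they are also the sets most stable under Gaussian noise \cite{Bor85}. Quantitative versions of these facts were obtained in \cite{CFMP,MN1,MN2}. The strongest known versions are written in terms of the barycenter $b(E)=\int_Ex\,d\gamma$. Among sets of given volume, $|b|$ is largest for halfspaces $H$, and the difference
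\[
\beta(E):=|b(H)|-|b(E)|,\qquad \gamma(H)=\gamma(E),
\]
is called the \emph{strong asymmetry}. It controls the square of the Fraenkel asymmetry. Eldan \cite{Eld} bounded the noise stability deficit from below by a multiple of $\beta|\log\beta|^{-1/2}$. Barchiesi, Brancolini and Julin \cite{BBJ} bounded the deficit of the classical Gaussian perimeter by a multiple of $\beta$. Both estimates are dimension free. For the classical perimeter and volumes close to $0$ or $1$, Barchiesi and Julin \cite{BJ} also found the optimal constant, by showing that the relevant extremal sets are bounded by two parallel hyperplanes.

The fractional Gaussian perimeter $P_s^\gamma$ was introduced by Novaga, Pallara and Sire \cite{NPS}, who proved that halfspaces minimize it. Carbotti, Cito, La Manna and Pallara \cite{CCLP} showed that the deficit $D_s^\gamma(E):=P_s^\gamma(E)-P_s^\gamma(H)$ controls $\mathcal A_\gamma(E)^{2/s}$, where $\mathcal A_\gamma$ is the Fraenkel asymmetry. They point out that the exponent does not appear to be sharp, that the constant is not known precisely, and that their proof does not reach the Wiener space. Since $P_s^\gamma$ is an average of noise sensitivities, Eldan's theorem also gives a lower bound of order $\beta|\log\beta|^{-1/2}$.

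Behind these estimates lies a variational problem: find the least deficit compatible with a given asymmetry, and the sets that attain it. We solve this problem for the strong asymmetry, for all orders and all volumes, when the asymmetry is small. Below $\Phi$ is the standard normal distribution function and $N=\infty$ stands for the Wiener space. The normalization of $P_s^\gamma$ is fixed in Section \ref{sec:prel}.

\begin{mtheorem}
Let $s\in(0,1)$, $m\in(0,1)$ and $a=\Phi^{-1}(m)$. There is $\eps_0=\eps_0(s,m)>0$ with the following property. For each $\eps\in(0,\eps_0)$ there are real numbers $-q<r_0<r$, depending only on $s,m,\eps$, such that the set
\[
S_\eps:=\{-q<x_1<r_0\}\cup\{x_1>r\}
\]
has $\gamma(S_\eps)=m$ and $\beta(S_\eps)=\eps$, and such that, for every $N\in\N\cup\{\infty\}$ and every measurable $E\subset\R^N$,
\begin{equation}\label{eq:main}
\gamma(E)=m,\quad \beta(E)\ge\eps\qquad\Longrightarrow\qquad P_s^\gamma(E)\ge P_s^\gamma(S_\eps).
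\end{equation}
Equality holds if and only if $E$ coincides with $S_\eps$ up to an orthogonal transformation and a null set. As $\eps\to0$ we have $r_0\to a$, $q\sim r\sim\sqrt{2\log(1/\eps)}$ and
\begin{equation}\label{eq:asym}
D_s^\gamma(S_\eps)\sim\kappa_s\,\frac{\eps}{\big(2\log\frac1\eps\big)^{\frac{1-s}2}},\qquad
\kappa_s:=\frac{\Gamma\big(\frac{1-s}2\big)}{2^s\sqrt\pi\,\Gamma\big(1-\frac s2\big)}.
\end{equation}
\end{mtheorem}

Thus the linear estimate of \cite{BBJ} fails for every $s<1$, and the power of the logarithm that comes from \cite{Eld} is not optimal for any $s>0$. The constant in \eqref{eq:asym} depends neither on the dimension nor on the volume. The extremal sets have three interfaces, whereas those of \cite{BJ} have two.

The same proof settles the corresponding problem for Borell's inequality. Let $X,Y$ be jointly Gaussian standard vectors with $\operatorname{Cov}(X,Y)=\rho\,\mathrm{Id}$, and put $\mathcal N_\rho(E):=\mathbb P(X\in E,\ Y\notin E)$.

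\begin{theorem}\label{thm:noise}
Let $\rho\in(0,1)$ and $m\in(0,1)$. The existence of $\eps_0$ and $S_\eps$, the inequality \eqref{eq:main} and its equality cases hold with $\mathcal N_\rho$ in place of $P_s^\gamma$ and $\rho$ in place of $s$. As $\eps\to0$,
\[
\mathcal N_\rho(S_\eps)-\mathcal N_\rho(H)\sim2\,\Phi\Big(-|a|\sqrt{\tfrac{1-\rho}{1+\rho}}\Big)\frac{\eps}{\sqrt{2\log\frac1\eps}}.
\]
\end{theorem}

The order of magnitude here is the one in Eldan's lower bound. The constant and the extremal sets are the new part. For sets of arbitrary asymmetry we obtain the following.

\begin{corollary}\label{cor:global}
There is $c=c(s,m)>0$ such that, for $N\in\N\cup\{\infty\}$ and every $E\subset\R^N$ with $\gamma(E)=m$ that is not a halfspace,
\[
D_s^\gamma(E)\ge c\,\frac{\beta(E)}{|\log\beta(E)|^{\frac{1-s}2}},\qquad
D_s^\gamma(E)\ge c\,\frac{\mathcal A_\gamma(E)^2}{\big(\log(4/\mathcal A_\gamma(E))\big)^{\frac{1-s}2}} .
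\]
The first inequality is optimal up to the value of $c$.
\end{corollary}

We do not claim that the second inequality is optimal, and we do not solve the problem for $\eps\ge\eps_0$. Some restriction on $\eps$ is necessary, at least in Theorem \ref{thm:noise}; see Section \ref{sec:further}.

We use neither the extension technique nor regularity theory in higher dimension. We penalize the barycenter, as in \cite{BBJ,BJ}, and test minimality with translations orthogonal to it. Translations were used in this way by McGonagle and Ross \cite{McR} and in \cite{BBJ} for the perimeter, and by Heilman and Tarter \cite{HT} for noise stability. Here they are combined with a compression, in the manner of one step of the stochastic localization used in \cite{Eld}. This turns the second variation into an elementary comparison of Gaussian densities. The resulting one-dimensional problem is then solved by rearrangement and convexity.

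Section \ref{sec:prel} fixes the notation and collects facts about halflines. Section \ref{sec:red} contains the reduction to one dimension. In Section \ref{sec:1d} we identify the one-dimensional minimizers, and in Section \ref{sec:proof} we prove the results stated above. Section \ref{sec:further} contains a sharp inequality for large asymmetry and some open problems.

\section{Preliminary results}\label{sec:prel}

We denote by $\gamma$ the standard Gaussian measure on $\R^N$. For $N=\infty$ this is the product measure on $\R^\N$, directions are unit vectors of $\ell^2$, and $b(E)\in\ell^2$. Any infinite dimensional abstract Wiener space is identified with this model by choosing an orthonormal basis of its Cameron--Martin space. Sets are considered up to null sets. We write $\varphi=\Phi'$ and $H_r=(-\infty,r)$, so that a halfspace of volume $m=\Phi(a)$ has $|b|=I:=\varphi(a)$. The Fraenkel asymmetry $\mathcal A_\gamma(E)$ is the infimum of $\gamma(E\triangle H)/\gamma(E)$ over the halfspaces $H$ with $\gamma(H)=\gamma(E)$.

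The Ornstein--Uhlenbeck semigroup is
\[
T_tf(x)=\int f(\rho x+\bar\rho z)\,d\gamma(z),\qquad \rho=e^{-t},\quad\bar\rho=\sqrt{1-\rho^2}.
\]
Let $h_\nu$ be the orthonormal Hermite polynomials and $f_\nu=\langle f,h_\nu\rangle$, the scalar product being that of $L^2_\gamma$. Then $T_th_\nu=\rho^{|\nu|}h_\nu$. Given a measure $\mu$ on $(0,\infty)$, we set
\[
\cP_t(E)=\langle\chi_E,T_t\chi_{E^c}\rangle,\qquad
\cP(E)=\int\cP_t(E)\,d\mu(t),\qquad
L(A,B)=\int\langle\chi_A,T_t\chi_B\rangle\,d\mu(t).
\]
With $f=\chi_E$ we have $\cP(E)=\sum_\nu\sigma(|\nu|)f_\nu^2$, where $\sigma(k)=\int(1-e^{-kt})\,d\mu(t)$ is strictly increasing. We treat two cases together.
\begin{itemize}
\item[(F)] $d\mu=\frac{s}{2\Gamma(1-s/2)}\,t^{-1-s/2}dt$. Then $\sigma(k)=k^{s/2}$, and we put $P_s^\gamma:=\cP$. The perimeter of \cite{CCLP} is this one multiplied by $2^{-s}\Gamma(1-\frac s2)/\Gamma(\frac s2)$.
\item[(N)] $\mu$ is a unit mass at $t_0>0$. Then $\cP=\mathcal N_\rho$ with $\rho=e^{-t_0}$. In this case we set $s:=0$ and $\kappa_0:=1$.
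\end{itemize}

We use Borell's theorem \cite{Bor85} and its equality case \cite{MN2} in the following form. If $E\subset\R$, $t>0$ and $\gamma(E)=\Phi(r)$, then $\cP_t(E)\ge\cP_t(H_r)$, with equality only if $E$ is a halfline.

For the rest of this section $N=1$. Put $p(r):=\cP(H_r)=\cP((r,\infty))$. Since $T_t\chi_{H_y}(x)=\Phi((y-\rho x)/\bar\rho)$, differentiation gives
\begin{equation}\label{eq:K}
p'(r)=-\cK(r)\varphi(r),\qquad \cK(r):=\int\Big[2\Phi\Big(r\sqrt{\tanh(t/2)}\Big)-1\Big]d\mu(t).
\end{equation}
The function $\cK$ is smooth, odd, strictly increasing, and concave on $(0,\infty)$. Hence $J(v):=p(\Phi^{-1}(v))$ is concave on $[0,1]$, vanishes at the endpoints, and satisfies $J'(m)=-\cK(a)$.

\begin{lemma}\label{lem:K}
For $r>0$ we have $\cK(r)\Phi(-r)\le p(r)\le\cK(r)\varphi(r)/r$. As $r\to\infty$, $\cK(r)\sim\kappa_sr^s$ and $r\cK'(r)/\cK(r)\to s$.
\end{lemma}

\begin{proof}
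The bounds follow from $p(r)=\int_r^\infty\cK\varphi$ and $\cK(r)\le\cK(x)\le\cK(r)x/r$ for $x\ge r$. The limits are clear in case (N). In case (F) substitute $t=2u^2/r^2$. By dominated convergence,
\[
r^{-s}\cK(r)\to\frac{s\,2^{-s/2}}{\Gamma(1-s/2)}\int_0^\infty\frac{2\Phi(u)-1}{u^{1+s}}\,du=\frac{2^{-s/2}}{\Gamma(1-s/2)}\int_\R|z|^{-s}d\gamma(z)=\kappa_s .
\]
This asymptotic relation may be differentiated because $\cK$ is concave.
\end{proof}

Next we estimate the interaction between distant sets. Let $M_t(x,y)$ be the kernel of $T_t$ with respect to $\gamma$, and put
\[
\psi_A(x):=\int T_t\chi_A(x)\,d\mu(t),\qquad k(x,y):=\int M_t(x,y)\,d\mu(t).
\]

\begin{lemma}\label{lem:far}
Fix $y_0\ge1$.
\begin{enumerate}
\item[(i)] $\psi_A(x)+x|\psi_A'(x)|\to0$ as $x\to+\infty$, uniformly in $A\subset(-\infty,y_0]$.
\item[(ii)] $\psi_B(x)+|\psi_B'(x)|\to0$ as $R\to\infty$, uniformly in $|x|\le y_0$ and $B\subset[R,\infty)$.
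\item[(iii)] $k(y,x)$ is bounded for $y\le y_0$ and $x\ge2ey_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(\rho x-y_0)/\bar\rho$. Since $(T_t\chi_A)'(x)=\frac{\rho}{\bar\rho}\int w\,\chi_A(\rho x+\bar\rho w)\,d\gamma(w)$, we have
\[
T_t\chi_A(x)\le\Phi(-z),\qquad x|(T_t\chi_A)'(x)|\le\frac{\rho x}{\bar\rho}\varphi(z_+).
\]
Also $M_t(y,x)$ increases in $y$ for $y\le x$, so $M_t(y,x)\le M_t(y_0,x)=\varphi(z)/(\bar\rho\,\varphi(y_0))$. Let $x\ge2ey_0$. For $t\le1$ we have $z\ge\rho x/(2\bar\rho)\ge x/(8\sqrt t)$, so the three bounds are at most $Ct$. For $t\ge1$ they are at most $C$. Each of them tends to $0$ as $x\to\infty$ with $t$ fixed. Since $\min\{t,1\}$ is $\mu$-integrable, (i) and (iii) follow. For (ii) argue in the same way with $z=(R-y_0)/\bar\rho$.
\end{proof}

\section{The penalization technique and the reduction to one dimension}\label{sec:red}

Let $\Lambda\ge0$ and let $\Psi:[0,\infty)\to\R$ be nondecreasing and concave, with Lipschitz constant
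\begin{equation}\label{eq:omega}
\omega<\sigma(2)-\sigma(1).
\end{equation}
We consider, with no constraint, the functional
\[
\cF(E):=\cP(E)+\Lambda\,|\gamma(E)-m|+\Psi(|b(E)|^2).
\]

\begin{proposition}\label{prop:1d}
Let $N\in\N\cup\{\infty\}$. Every minimizer of $\cF$ has the form $\{x:\ x\cdot e\in A\}$, with $|e|=1$ and $A\subset\R$.
\end{proposition}

\begin{proof}
Let $E$ be a minimizer, $f=\chi_E$ and $b=b(E)$. It suffices to show that $f$ is constant along every direction orthogonal to $b$. After a change of basis this direction is $e_1$, so $f_{e_1}=0$. For $0<\delta\le\frac12$ let $c^2=\delta/(1+4\delta)$ and
\[
E^\pm:=\big\{(x_1,x'):\ (\pm c+\sqrt{1-\delta}\,x_1,\,x')\in E\big\}.
\]

\emph{Step 1: the perimeter.} Fix $t>0$. The first coordinates of a $\rho$-correlated pair are $U+V$ and $U-V$, where $U,V$ are independent centered Gaussians with variances $v=\frac{1+\rho}2$ and $1-v$. Averaging $\cP_t(E^\pm)$ over the sign amounts to computing the probability in $\cP_t(E)$ with $V$ replaced by $\sqrt{1-\delta}\,V$ and $U$ replaced by $\pm c+\sqrt{1-\delta}\,U$, the sign being random.

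Let $w=(1-\delta)v\ge\frac14$. Then $c^2\le w\delta/(w+\delta)$, that is, $\frac1w-\frac{c^2}{w^2}\ge\frac1{w+\delta}$. Using $\cosh y\le e^{y^2/2}$, we bound the density of the new $U$ by
\[
\frac{e^{-\frac{u^2+c^2}{2w}}\cosh\frac{cu}w}{\sqrt{2\pi w}}
\le\sqrt{1+\tfrac\delta w}\;e^{-\frac{c^2}{2w}}\,\frac{e^{-\frac{u^2}{2(w+\delta)}}}{\sqrt{2\pi(w+\delta)}}
\le e^{8\delta^2}\frac{e^{-\frac{u^2}{2(w+\delta)}}}{\sqrt{2\pi(w+\delta)}} .
\]
If $U,V$ are Gaussian with variances $w+\delta$ and $(1-\delta)(1-v)$, then $U\pm V$ are standard with correlation $\rho'=\rho+\delta(1-\rho)$. Therefore
\[
\frac12\sum_\pm\cP_t(E^\pm)\le e^{8\delta^2}\sum_\nu\big(1-\rho^{|\nu|-\nu_1}(\rho')^{\nu_1}\big)f_\nu^2 .
\]
We use $(\rho')^j\ge\rho^j+j\delta(\rho^{j-1}-\rho^j)$ and integrate with respect to $\mu$ to get
\begin{equation}\label{eq:gain}
\frac12\sum_\pm\cP(E^\pm)\le e^{8\delta^2}\big(\cP(E)-\delta\,\mathcal G\big),\qquad
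\mathcal G:=\sum_{\nu_1\ge1}\nu_1\big(\sigma(|\nu|)-\sigma(|\nu|-1)\big)f_\nu^2 .
\end{equation}

\emph{Step 2: volume and barycenter.} We apply the addition formula
\[
h_n(y+\sqrt{1-\delta}\,z)=\sum_{j=0}^n\binom nj^{1/2}(1-\delta)^{j/2}h_j(z)\,\delta^{(n-j)/2}h_{n-j}(y/\sqrt\delta)
\]
with $y=\pm c$. Only $j=0$ and $j=1$ contribute to the volume and the barycenter. The $h_n$ are uniformly bounded on $[-1,1]$, $h_2(\pm c/\sqrt\delta)=O(\delta)$, and $f_{e_1}=0$. Hence
\[
\gamma(E^\pm)=\gamma(E)+O(\delta^{3/2}),\qquad b(E^\pm)=b\pm c\,\xi+O(\delta^{3/2}),
\]
where $\xi_1=\sqrt2f_{2e_1}$ and $\xi_i=f_{e_1+e_i}$ for $i\ge2$. Note that $|\xi|^2=\sum_{|\nu|=2}\nu_1f_\nu^2$. By the concavity of $\Psi$,
\[
\frac12\sum_\pm\Psi(|b(E^\pm)|^2)\le\Psi(|b|^2)+\omega\delta|\xi|^2+O(\delta^{3/2}).
\]

\emph{Step 3: conclusion.} We have $\cF(E)\le\frac12\sum_\pm\cF(E^\pm)$ and $\cP(E)<\infty$. Dividing by $\delta$ and letting $\delta\to0$ gives $\mathcal G\le\omega\sum_{|\nu|=2}\nu_1f_\nu^2$. By \eqref{eq:omega} and the strict monotonicity of $\sigma$, this forces $f_\nu=0$ whenever $\nu_1\ge1$.
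\end{proof}

\begin{proposition}\label{prop:exist}
For every $N\in\N\cup\{\infty\}$ the functional $\cF$ attains its minimum, and the minimum does not depend on $N$.
\end{proposition}

\begin{proof}
Let $N<\infty$. Extend $\cF$ to functions $0\le f\le1$ by setting $\cP_t(f)=\langle f,T_t(1-f)\rangle$. Since $T_t$ is compact, each $\cP_t$ is weakly continuous. By Fatou's lemma the extension is weakly lower semicontinuous, so it has a minimizer $f$.

Suppose $f$ is not a characteristic function. Then there is $g\ne0$, orthogonal to $1,x_1,\dots,x_N$, with $0\le f\pm g\le1$. The identity $\frac12\sum_\pm\cP_t(f\pm g)=\cP_t(f)-\langle g,T_tg\rangle$ contradicts minimality. So every minimizer of the extension is a set. By Proposition \ref{prop:1d}, the minimum equals the one for $N=1$.

Let now $N=\infty$ and $\cP(E)<\infty$, and let $f_n$ be the conditional expectation of $\chi_E$ given $x_1,\dots,x_n$. For a $\rho$-correlated pair $(X,Y)$, Jensen's inequality gives $\mathbb E|f_n(X)-f_n(Y)|\le2\cP_t(E)$. By the layer cake formula,
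\[
\int_0^1\cP(\{f_n>\tau\})\,d\tau\le\cP(E),\qquad\int_0^1\gamma(\{f_n>\tau\}\triangle E)\,d\tau=\|f_n-\chi_E\|_{L^1_\gamma}\to0 .
\]
Since $|b(A)-b(B)|^2\le\gamma(A\triangle B)$, we get $\int_0^1\cF(\{f_n>\tau\})\,d\tau\le\cF(E)+o(1)$. Thus $\cF(E)$ is at least the one-dimensional minimum.
\end{proof}

\section{Estimates on the one-dimensional minimizers}\label{sec:1d}

In this section $N=1$ and $\alpha>0$ is small. We choose
\begin{equation}\label{eq:choice}
\Lambda=\frac{J(m)}{\min\{m,1-m\}}+1,\qquad
\Psi(\tau)=\begin{cases}\alpha\sqrt\tau&\text{if }\tau\ge I^2/4,\\ \alpha\,(\tau/I+I/4)&\text{if }\tau<I^2/4,\end{cases}
\end{equation}
and write $\cF_\alpha$ for the resulting functional. Condition \eqref{eq:omega} holds if $\alpha<I(\sigma(2)-\sigma(1))$. By the concavity of $J$, we have $|\cK(a)|\le\Lambda-1$, and $J(v)+\Lambda|v-m|$ is minimal only at $v=m$.

Let $E$ be any minimizer of $\cF_\alpha$. As $\alpha\to0$, every weak limit of $\chi_E$ minimizes the extension of $\cF_0$. It is therefore a set, and by Borell's theorem it is a halfline of measure $m$. Weak convergence of characteristic functions to a characteristic function is strong. So, after a reflection if necessary,
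\begin{equation}\label{eq:conv}
\gamma(E\triangle H_a)\to0\qquad\text{as }\alpha\to0,
\end{equation}
uniformly over all minimizers. We always use this orientation. On sets close to $H_a$ the barycenter term equals $-\alpha\int_Ex\,d\gamma$. The map $E\mapsto-E^c$ preserves the problem, with $m$ replaced by $1-m$, so the two ends of the line can be treated in the same way.

We first separate the main interface from the tails.

\begin{lemma}\label{lem:gap}
Let $R>|a|+2$. If $\alpha$ is small enough, then $E\cap[a+1,R]=\emptyset$ and $[-R,a-1]\subset E$.
\end{lemma}

\begin{proof}
By symmetry we only prove the first claim. Constants may depend on $R$.

\emph{Case (F).} We adapt the density estimate of \cite{CRS}. Let $x_0\in[a+1,R]$ and $0<\varrho\le\frac12$, and put
\[
B_\varrho=(x_0-\varrho,x_0+\varrho),\qquad Q=E\cap B_\varrho,\qquad V(\varrho)=|Q|.
\]
Comparison with $E\setminus Q$ gives $\cP(Q)\le2L(Q,B_\varrho^c)+C|Q|$. For $t\ge|Q|^2$ we have $T_t\chi_Q\le|Q|/(\sqrt{2\pi}\bar\rho)\le\frac12$, and so $\cP(Q)\ge c|Q|^{1-s}$. If $x\in B_\varrho$ has distance $d$ from $B_\varrho^c$, Chebyshev's inequality gives $T_t\chi_{B_\varrho^c}(x)\le\min\{1,Ct/d^2\}$. Hence
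\[
V(\varrho)^{1-s}\le C\int_Q(\varrho-|x-x_0|)^{-s}dx .
\]
Integrating in $\varrho$ we obtain $\int_0^\varrho V^{1-s}\le CV(\varrho)$. So the numbers $V_j=V(\frac14+2^{-j-2})$ satisfy $V_{j+1}\le(C2^jV_j)^{1/(1-s)}$, and they tend to $0$ if $V_0$ is small. By \eqref{eq:conv}, $V_0$ is small uniformly in $x_0$. Thus $V(\frac14)=0$.

\emph{Case (N).} By \eqref{eq:conv}, $u=T_{t_0}\chi_E$ converges locally uniformly to the strictly decreasing function $T_{t_0}\chi_{H_a}$. Let $Q=E\cap[a+1,R]$. For small $\alpha$ there is $Q'\subset(a,a+\frac12)\setminus E$ with $\gamma(Q')=\gamma(Q)$. Put $g=\chi_{Q'}-\chi_Q$. Exchanging $Q$ for $Q'$ changes $\cP$ by
\[
-2\langle g,u\rangle-\langle g,T_{t_0}g\rangle\le-c\,\gamma(Q),
\]
and changes the other terms by at most $C\alpha\gamma(Q)$. Hence $\gamma(Q)=0$.
\end{proof}

Perturbations near the main interface have a cost that is linear in the loss of barycenter.

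\begin{lemma}\label{lem:near}
There are $c_0,w_0>0$, depending only on $\mu$ and $a$, with the following property. Let $A$ coincide with $H_a$ outside $(a-1,a+1)$, let $\gamma(A)=\Phi(r_0)$, and put $w=\int_{A\triangle H_{r_0}}|x-r_0|\,d\gamma$. If $w\le w_0$, then $\cP(A)\ge p(r_0)+c_0w$.
\end{lemma}

\begin{proof}
The function $g=\chi_A-\chi_{H_{r_0}}$ is supported in $[a-1,a+1]$, has mean zero, and has the sign of $x-r_0$. We have
\[
\cP_t(A)-\cP_t(H_{r_0})=-2\langle g,T_t\chi_{H_{r_0}}\rangle-\langle g,T_tg\rangle .
\]
Let $t$ vary in a compact subset of $(0,\infty)$ of positive $\mu$-measure. There $(T_t\chi_{H_{r_0}})'\le-c$ on $[a-1,a+1]$, so the first term is at least $2cw$. Since $g$ has mean zero, in $\langle g,T_tg\rangle$ we may replace the kernel by
\[
M_t(x,y)-M_t(r_0,y)-M_t(x,r_0)+M_t(r_0,r_0),
\]
which gives $\langle g,T_tg\rangle\le Cw^2$. For all other $t$ we use Borell's inequality.
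\end{proof}

\begin{proposition}\label{prop:shape}
For small $\alpha$ we have $\gamma(E)=m$ and $E=(-q,r_0)\cup(r,\infty)$ with $q,r\in(0,\infty]$. Moreover $r_0\to a$ and $q,r\to\infty$ as $\alpha\to0$.
\end{proposition}

\begin{proof}
Set
\[
\theta=\tfrac12\min\{1,\ \cK(\infty)-|\cK(a)|\}>0,\qquad \delta=\min\{\theta/20,\ c_0/10\}.
\]
Apply Lemma \ref{lem:far} with $y_0=|a|+1$, and fix $R>|a|+2$ so large that the quantities in (i), for $x\ge R$, and in (ii) are at most $\delta$. By Lemma \ref{lem:gap}, for small $\alpha$ we can write $E=(A\cup F)\setminus G$, where $A$ coincides with $H_a$ outside $(a-1,a+1)$, $F\subset(R,\infty)$ and $G\subset(-\infty,-R)$. Expanding the quadratic form $\cP$ gives
\begin{equation}\label{eq:split}
\cP(E)=\cP(A)+\cP(F)+\cP(G)-2L(A,F)-2L(A^c,G)+2L(F,G).
\end{equation}

\emph{Step 1: $A$ is a halfline.} Let $r_0,w,g$ be as in Lemma \ref{lem:near} and its proof. By \eqref{eq:conv}, $r_0\to a$ and $w\to0$. Replacing $A$ by $H_{r_0}$ preserves the volume and lowers $\cF_\alpha$ by
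\[
\cP(A)-p(r_0)-2\langle g,\psi_F-\psi_G\rangle-\alpha w\ \ge\ (c_0-4\delta-\alpha)\,w .
\]
Hence $w=0$ and $A=H_{r_0}$.

\emph{Step 2: the volume.} Keep $F,G$ fixed and vary $v=\Phi(r_0)$. The derivative of $\cP(E)-\alpha\int_Ex\,d\gamma$ with respect to $v$ is
\begin{equation}\label{eq:move}
-\cK(r_0)-2\psi_F(r_0)+2\psi_G(r_0)-\alpha r_0 .
\end{equation}
For small $\alpha$ and $r_0$ near $a$, this is within $5\delta$ of $-\cK(a)$. In particular its modulus is less than $\Lambda$, so minimality forces $\gamma(E)=m$.

\emph{Step 3: a lower bound for $\alpha$.} Suppose $\eta:=\gamma(F)>0$ and define $r$ by $\Phi(-r)=\eta$. Then $r\ge R$, and $r\to\infty$ by \eqref{eq:conv}. Let $\psi=\psi_{E\setminus F}$ and $Z(x)=\alpha x+2\psi(x)$. We have
\begin{equation}\label{eq:F}
\cP(E)-\alpha\int_Ex\,d\gamma=\cP(E\setminus F)-\alpha\int_{E\setminus F}x\,d\gamma+\cP(F)-\int_FZ\,d\gamma .
\end{equation}
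By Borell's inequality and Lemma \ref{lem:K}, $\cP(F)\ge p(r)\ge\cK(r)\eta$. Also $\int_Fx\,d\gamma\le\varphi(r)\le(r+1)\eta$, and $\psi\le\delta$ on $F$. We remove $F$ and then restore the volume by increasing $r_0$. By minimality and \eqref{eq:move},
\[
0\le\big(-\cK(r)+\alpha(r+1)+2\delta-\cK(a)+5\delta\big)\eta .
\]
Consequently $\alpha r\ge\theta$ for small $\alpha$.

\emph{Step 4: $F$ is a halfline.} We claim that $Z(y)>Z(x)$ whenever $R\le x<r<y$. If $x\le r/2$, then $Z(y)-Z(x)\ge\theta/2-2\delta>0$. If $x>r/2$, then on $[x,y]$ we have
\[
Z'\ge\alpha-4\delta/r\ge\alpha(1-4\delta/\theta)>0 .
\]
This proves the claim. So replacing $F$ by $(r,\infty)$ strictly increases $\int_FZ\,d\gamma$, unless the two sets coincide. It preserves the volume and does not increase $\cP(F)$. By \eqref{eq:F} we conclude that $F=(r,\infty)$. By symmetry, $G$ is a halfline or is empty.
\end{proof}

It remains to study a function of two variables.

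\begin{proposition}\label{prop:unique}
For small $\alpha$ the minimizer $E_\alpha$ of $\cF_\alpha$ is unique up to reflection, and $q,r<\infty$. As $\alpha\to0$,
\begin{gather}
\alpha r=\cK(r)+\cK(a)+o(1),\qquad\alpha q=\cK(q)-\cK(a)+o(1),\label{eq:EL}\\
\cP(E_\alpha)-p(a)\sim\alpha\,\beta(E_\alpha),\qquad2\log\frac1{\beta(E_\alpha)}\sim\min\{q,r\}^2 .\label{eq:rates}
\end{gather}
\end{proposition}

\begin{proof}
We use the variables $\eta=\Phi(-r)$ and $\zeta=\Phi(-q)$, so that $\Phi(r_0)=m-\eta+\zeta$. Put $\ell(y,r)=L(H_y,(r,\infty))$. By \eqref{eq:split}, the value of $\cF_\alpha$ on $(-q,r_0)\cup(r,\infty)$ is
\begin{gather*}
\Theta(\eta,\zeta)=p(r_0)+p(r)+p(q)+\alpha\big(\varphi(r_0)-\varphi(r)-\varphi(q)\big)+W,\\
W=-2\ell(r_0,r)-2\ell(-r_0,q)+2\ell(-q,r).
\end{gather*}
As a function of $v=\Phi(y)$ and $\eta$, the quantity $\ell$ has derivatives
\begin{gather*}
\ell_\eta=\psi_{H_y}(r),\qquad\ell_v=\psi_{(r,\infty)}(y),\\
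\ell_{\eta\eta}=-\frac{\psi_{H_y}'(r)}{\varphi(r)},\qquad\ell_{vv}=\frac{\psi_{(r,\infty)}'(y)}{\varphi(y)},\qquad\ell_{v\eta}=k(y,r).
\end{gather*}
We apply Lemma \ref{lem:far} and its reflected version. As $\eta,\zeta\to0$ they give $W=o(\eta+\zeta)$ and, uniformly for $\alpha\le1$,
\begin{gather*}
\Theta_\eta=\cK(r)+\cK(a)-\alpha(r-r_0)+o(1),\qquad\Theta_\zeta=\cK(q)-\cK(a)-\alpha(q+r_0)+o(1),\\
\Theta_{\eta\eta}=\frac{\alpha-\cK'(r)+o(1/r)}{\varphi(r)}+O(1),\qquad\Theta_{\zeta\zeta}=\frac{\alpha-\cK'(q)+o(1/q)}{\varphi(q)}+O(1),\\
\Theta_{\eta\zeta}=O(1).
\end{gather*}

Since $\cK(r)=o(r)$, for fixed $\alpha$ we have $\Theta_\eta\to-\infty$ as $\eta\to0^+$, and likewise for $\zeta$. So a minimizer has $\eta,\zeta>0$ and is a critical point of $\Theta$. This gives \eqref{eq:EL}. By Lemma \ref{lem:K} it follows that
\begin{equation}\label{eq:qr}
\text{(F):}\quad q\sim r\sim(\kappa_s/\alpha)^{\frac1{1-s}};\qquad\quad
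\text{(N):}\quad r\sim\frac{1+\cK(a)}\alpha,\quad q\sim\frac{1-\cK(a)}\alpha .
\end{equation}

Suppose that there are two different minimizers along a sequence $\alpha\to0$. On the segment joining them in the $(\eta,\zeta)$-plane, $r$ and $q$ lie between their values at the endpoints, so \eqref{eq:qr} holds there too. Hence, on this segment, $\cK'(r)=(s+o(1))\alpha$ and $\alpha r$ is bounded away from $0$. Thus $\Theta_{\eta\eta}\ge c/(r\varphi(r))-C\to\infty$, and similarly $\Theta_{\zeta\zeta}\to\infty$, while $\Theta_{\eta\zeta}$ stays bounded. Then $\Theta$ is strictly convex on a segment joining two critical points, which is impossible.

Finally,
\[
\beta(E_\alpha)=\varphi(a)-\varphi(r_0)+\varphi(r)+\varphi(q)\sim r\eta+q\zeta ,
\]
which gives the second relation in \eqref{eq:rates}. We also have $p(r_0)-p(a)=\cK(a)(\eta-\zeta)+o(\eta+\zeta)$, and $p(r)\sim\cK(r)\eta$, $p(q)\sim\cK(q)\zeta$ by Lemma \ref{lem:K}. Together with \eqref{eq:EL}, these yield $\cP(E_\alpha)-p(a)\sim\alpha(r\eta+q\zeta)$.
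\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem and of Theorem \ref{thm:noise}]
Fix $\alpha_0<I(\sigma(2)-\sigma(1))$ so that Propositions \ref{prop:shape} and \ref{prop:unique} hold for $0<\alpha\le\alpha_0$. It depends only on $\mu$ and $m$. Put $\eps(\alpha):=\beta(E_\alpha)$.

This function is positive, because $E_\alpha$ is not a halfline, and it tends to $0$ as $\alpha\to0$. It is also continuous. Indeed, if $\alpha_j\to\alpha>0$, every weak limit of $\chi_{E_{\alpha_j}}$ minimizes the extension of $\cF_\alpha$, and so it is $\chi_{E_\alpha}$ up to reflection. Hence every $\eps<\eps_0:=\eps(\alpha_0)$ equals $\eps(\alpha)$ for some $\alpha\le\alpha_0$, and $\alpha\to0$ as $\eps\to0$. We define $S_\eps=\{x_1\in E_\alpha\}$.

Let $E\subset\R^N$ satisfy $\gamma(E)=m$ and $\beta(E)\ge\eps$. By Proposition \ref{prop:exist},
\[
\cP(E)+\Psi(|b(E)|^2)\ge\cP(S_\eps)+\Psi(|b(S_\eps)|^2).
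\]
Since $|b(E)|\le|b(S_\eps)|$ and $\Psi$ is increasing, we get $\cP(E)\ge\cP(S_\eps)$. If equality holds, then $E$ minimizes $\cF_\alpha$. By Proposition \ref{prop:1d} it is one-dimensional, and by Proposition \ref{prop:unique} it is an orthogonal image of $S_\eps$.

By \eqref{eq:rates} the deficit of $S_\eps$ is asymptotic to $\alpha\eps$. By \eqref{eq:rates} and \eqref{eq:qr},
\[
\text{(F):}\quad\alpha\sim\kappa_s\big(2\log\tfrac1\eps\big)^{\frac{s-1}2};\qquad\quad
\text{(N):}\quad\alpha\sim\frac{1-|\cK(a)|}{\sqrt{2\log\frac1\eps}} .
\]
In case (N), formula \eqref{eq:K} gives $1-|\cK(a)|=2\Phi\big(-|a|\sqrt{(1-\rho)/(1+\rho)}\big)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Choose $\eps_1<\eps_0$ so that, for $\eps\le\eps_1$, the left side of \eqref{eq:asym} is at least half the right side. Apply \eqref{eq:main} with $\eps=\min\{\beta(E),\eps_1\}$. Since $\beta(E)\le I<1$, this gives the first inequality, and the sets $S_\eps$ show that it is optimal.

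Choose coordinates with $b(E)=-|b(E)|e_1$, and let $H=\{x_1<a\}$. Since $\gamma(\{|x_1-a|\le\tau\})\le2\tau/\sqrt{2\pi}$, we have
\[
\beta(E)=\int_{E\triangle H}|x_1-a|\,d\gamma\ge\frac{\sqrt{2\pi}}4\,\gamma(E\triangle H)^2\ge\frac{\sqrt{2\pi}}4\,m^2\mathcal A_\gamma(E)^2 .
\]
The second inequality follows, because $\beta|\log\beta|^{-(1-s)/2}$ is increasing on $(0,1)$.
\end{proof}

\section{Further remarks and open problems}\label{sec:further}

For large asymmetry the extremal sets need not be one-dimensional. At volume $\frac12$ and small correlation we can describe what happens instead. Write $W_k(f)=\sum_{|\nu|=k}f_\nu^2$ and $W_k(E)=W_k(\chi_E)$. Then $W_1(E)=|b(E)|^2\le\frac1{2\pi}$. It turns out that the second level can be added at no cost.

\begin{proposition}\label{prop:two}
If $\gamma(E)=\frac12$, then $W_1(E)+W_2(E)\le\frac1{2\pi}$. Moreover, for $0<\tau\le\frac1{2\pi}$, the infimum of $\mathcal N_\rho(E)$ over all dimensions and all sets with $\gamma(E)=\frac12$ and $|b(E)|^2\le\tau$ equals
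\[
\tfrac14-\rho\,\tau-\rho^2\big(\tfrac1{2\pi}-\tau\big)+O(\rho^3)\qquad\text{as }\rho\to0 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal W=W_1+W_2$. In case (N) with $\rho$ small, take $m=\frac12$, $\Lambda=1$ and $\Psi(\tau)=(\rho-\rho^2-\rho^3)\tau$. Then \eqref{eq:omega} holds, and for a set $A$ of volume $v$
\[
\cF(A)=v(1-v)+|v-\tfrac12|-\rho^2\mathcal W(A)+O(\rho^3).
\]
By Propositions \ref{prop:1d} and \ref{prop:exist} there is $A_\rho\subset\R$ with $\cF(A_\rho)\le\cF(E)$. Hence $\gamma(A_\rho)\to\frac12$ and $\mathcal W(A_\rho)\ge\mathcal W(E)-O(\rho)$. A weak limit $f:\R\to[0,1]$ has mean $\frac12$ and $\mathcal W(f)\ge\mathcal W(E)$.

Write $\mathcal W(f)^{1/2}=\langle f,g\rangle$, where $g$ is a polynomial of degree at most two, with mean $0$ and norm $1$. Replacing $f$ by the superlevel set of $g$ of measure $\frac12$ does not decrease $\mathcal W$. Up to complement and reflection, this set is an interval $(-q,r)$ with $0\le r\le q\le\infty$ and $r\le\Phi^{-1}(\frac34)<1$. With $x=e^{-r^2/2}$ and $y=e^{-q^2/2}$,
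\[
2\pi\,\mathcal W((-q,r))=(x-y)^2+\tfrac12(rx+qy)^2\le(1+r^2)x^2+y\big((1+q^2)y-2x\big)\le1,
\]
because $(1+q^2)y\le2e^{-1/2}<2x$. This proves the first claim.

The lower bound in the second claim follows from $\mathcal N_\rho=\frac14-(\rho-\rho^2)W_1-\rho^2\mathcal W+O(\rho^3)$. For the upper bound, let $Q_n=(2n)^{-1/2}\sum_{i=2}^{n+1}(x_i^2-1)$ and let $E_{n,\lambda}$ be the set where $\sqrt\lambda\,x_1+\sqrt{1-\lambda}\,Q_n$ exceeds its median. By the central limit theorem, $W_1(E_{n,\lambda})\to\frac\lambda{2\pi}$ and $\liminf_nW_2(E_{n,\lambda})\ge\frac{1-\lambda}{2\pi}$. Now let $\lambda\uparrow2\pi\tau$.
\end{proof}

The sets $E_{n,0}$ have zero barycenter and $W_2\to\frac1{2\pi}$. For one-dimensional sets of measure $\frac12$, the value of $W_2$ is largest on the centered interval, where it is at most $\frac2e\cdot\frac1{2\pi}$. Hence, for $m=\frac12$, small $\rho$ and large $N$, no one-dimensional set is optimal at the largest asymmetry $\eps=I$. So the restriction on $\eps$ in Theorem \ref{thm:noise} cannot be removed.

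The case of maximal asymmetry includes the symmetric sets. For the classical perimeter, the symmetric problem is solved in \cite{BJ} for volumes near $0$ or $1$, and in \cite{Mil} for all volumes in the plane. We leave the following questions open.

\begin{problem}
Find the minimizers in \eqref{eq:main} for $\eps\ge\eps_0$. Find also the optimal constant when $\beta$ is replaced by the Fraenkel asymmetry.
\end{problem}

\begin{problem}
Normalize the classical Gaussian perimeter $P_\gamma$ so that a halfspace through the origin has perimeter $1/\sqrt{2\pi}$. Is it true that
\[
P_\gamma(E)^2+|b(E)|^2\ge\frac1\pi\qquad\text{whenever }\gamma(E)=\frac12\,?
\]
The sets $E_{n,\lambda}$ suggest this inequality, which would be the exact form of the theorem of \cite{BBJ} at volume $\frac12$. We have not been able to prove it.
\end{problem}

\end{document}
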